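\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{corolario}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sn}{S^{n-1}}

\title[Valuations on star bodies without continuity]{Representation of valuations on star bodies without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Borel measurable valuations on the $n$-dimensional star bodies. The integral representation in terms of the radial function, known so far under radial continuity, is shown to hold for every valuation of the first Baire class, in particular for every semicontinuous one, and to fail in the second class. The valuations which admit it are exactly the iterated pointwise limits of continuous valuations. A general Borel valuation is the integral of a function of the approximate germ of the radial function. No boundedness or invariance is assumed.
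\end{abstract}

\maketitle

\section{Introduction}

A real function $V$ on a family of sets is called a valuation when
$$
V(A\cup B)+V(A\cap B)=V(A)+V(B)
$$
whenever these four sets are in the family. Since Hadwiger's theorem \cite{Had}, most classifications of valuations have involved a regularity hypothesis, and the answer may depend strongly on which one is chosen. On convex bodies, for example, passing from continuous to upper semicontinuous $SL(n)$ invariant valuations brings in the affine surface areas \cite{LR,HP}.

The natural domain in Lutwak's dual Brunn-Minkowski theory \cite{Lut} is the space $\mathcal S_0^n$ of star bodies of $\mathbb R^n$, with the radial metric. Tradacete and Villanueva proved in \cite[Theorem 1.1]{TV} that the radial continuous valuations on $\mathcal S_0^n$ are the functions
\begin{equation}\label{eq:integral}
V(L)=\int_{\sn}K(\rho_L(t),t)\,d\mu(t),
\end{equation}
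where $\rho_L$ is the radial function of $L$, $\mu$ is a finite measure, and the kernel $K$ is continuous in its first variable and locally dominated by an integrable function.

The purpose of this paper is to remove the continuity hypothesis. Let us call $V:\mathcal S_0^n\to\mathbb R$ an \emph{integral valuation} if there are a finite Borel measure $\mu$ on $\sn$ and a Borel function $K:\mathbb R_+\times\sn\to\mathbb R$ such that, for every $L\in\mathcal S_0^n$, the integrand in \eqref{eq:integral} belongs to $L_1(\mu)$ and \eqref{eq:integral} holds. We then say that $(K,\mu)$ \emph{represents} $V$. Recall that a function is of \emph{Baire class one} if it is the pointwise limit of a sequence of continuous functions, and of \emph{Baire class two} if it is the pointwise limit of a sequence of functions of class one. Throughout, $n\geq2$.

Our first result is the following.

\begin{teo}\label{t:baire}
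For a valuation $V:\mathcal S_0^n\to\mathbb R$ the following are equivalent:
\begin{enumerate}
\item $V$ is of Baire class one.
\item $V$ is represented by a pair $(K,\mu)$ such that $K(\cdot,t)$ is of Baire class one for $\mu$-almost every $t$.
\item $V$ is the pointwise limit of a sequence of radial continuous valuations.
\end{enumerate}
Moreover, $V$ is upper semicontinuous (lower semicontinuous, continuous) if and only if it is represented by a pair $(K,\mu)$ such that $K(\cdot,t)$ has the same property for $\mu$-almost every $t$.
\end{teo}

Note that the continuous functions which approximate $V$ in (1) need not be valuations. The Baire class cannot be improved: Proposition \ref{p:example} gives a bounded, rotation invariant valuation of class two which is not integral. The exact range of formula \eqref{eq:integral} is given by our second result.

\begin{teo}\label{t:closure}
The integral valuations form the smallest class of real functions on $\mathcal S_0^n$ which contains the radial continuous valuations and is closed under pointwise limits of sequences.
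\end{teo}

To describe the remaining Borel valuations, the kernel has to see more than the value $\rho_L(t)$. Let $S(t,r)=\{u\in\sn:|u-t|<r\}$. Two functions $f,g$ on $\sn$ \emph{agree $\mu$-approximately at $t$} if
$$
\lim_{r\to0}\frac{\mu(\{f\neq g\}\cap S(t,r))}{\mu(S(t,r))}=0,
$$
with the convention $0/0=0$.

\begin{teo}\label{t:borel}
A function $V:\mathcal S_0^n\to\mathbb R$ is a Borel measurable valuation if and only if there are a finite Borel measure $\mu$ on $\sn$ and a Borel function $H:\mathcal S_0^n\times\sn\to\mathbb R$ such that
\begin{enumerate}
\item[(a)] $H(L,t)=H(L',t)$ whenever $\rho_L$ and $\rho_{L'}$ agree $\mu$-approximately at $t$,
\item[(b)] $H(L,\cdot)\in L_1(\mu)$ for every $L\in\mathcal S_0^n$,
\end{enumerate}
and, for every $L\in\mathcal S_0^n$,
$$
V(L)=\int_{\sn}H(L,t)\,d\mu(t).
$$
\end{teo}

Some measurability is needed here, even for bounded valuations (Remark \ref{r:examples}). In the presence of symmetries the representation becomes very simple. We write $\sigma$ for the rotation invariant probability on $\sn$.

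\begin{corolario}\label{c:invariant}
Let $V:\mathcal S_0^n\to\mathbb R$ be a valuation which is semicontinuous, of Baire class one or, more generally, integral.
\begin{enumerate}
\item $V$ is rotation invariant if and only if there is a locally bounded Borel function $\theta:\mathbb R_+\to\mathbb R$ such that
$$
V(L)=\int_{\sn}\theta(\rho_L(t))\,d\sigma(t)\qquad(L\in\mathcal S_0^n).
$$
In this case $V$ is upper semicontinuous, lower semicontinuous or of Baire class one exactly when $\theta$ is.
\item $V$ is $SL(n)$ invariant if and only if $V=c_0+c_1\operatorname{vol}$ for some $c_0,c_1\in\mathbb R$.
\end{enumerate}
\end{corolario}

Thus semicontinuity produces no affine surface areas on star bodies. A measure-valued version of the representation is given in Corollary \ref{c:measure}.

The proofs have two parts. In Section \ref{s:control} we show that measurability alone provides a finite measure $\mu$ such that changing a radial function on a set of small measure has little effect on $V$. In Section \ref{s:integral} we construct the kernel by a transfinite exhaustion of $\mathbb R_+\times\sn$, where each step uses a point of continuity of $V$ on a suitable closed family of star bodies.

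\subsection{Connections with previous work}

Valuations on star sets were first studied by Klain \cite{Klain96,Klain97}. The continuous valuations on $\mathcal S_0^n$ were described in \cite{Vi,TVradial,TV}, building on the theory of additive functionals \cite{CF,DO}. Later work deals with Banach lattices \cite{TVlattices} and, very recently, with weak$^*$ continuous measure-valued valuations \cite{ILTV}. Continuity is assumed in all these representation theorems. The proof in \cite{TV} goes through uniform continuity on bounded sets, which is not available to us. We do not use these theorems, and we obtain a new proof of \cite[Theorem 1.1]{TV} (see Remark \ref{r:continuous}). We do borrow two ideas: our control measure is a two-sided variant of the one in \cite{Vi}, and the factorization through $L_1(\mu)$ follows \cite[Proposition 2.2]{TV}.

Non-continuous translation invariant valuations on convex bodies are studied in \cite{ITV}. For lower semicontinuous local functionals on $L_p$ spaces, where the measure and the locality are given in advance, an integral representation is due to Buttazzo and Dal Maso \cite{BD}. Our use of measurability rests on Christensen's theorem on finitely additive measures with the Baire property \cite{Chr}. Finally, the gap between the first two Baire classes parallels Choquet's theorem that affine functions of the first class satisfy the barycentric formula. Proposition \ref{p:example} is an adaptation of his counterexample in the second class (see \cite{Phelps} for both).

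\section{Preliminaries and notation}\label{s:prelim}

Let $C_+$ and $B_+$ be the cones of non-negative continuous and non-negative bounded Borel functions on $\sn$. For a compact interval $I\subset\mathbb R_+$, $C_I$ consists of the continuous functions with values in $I$, and $C_\lambda=C_{[0,\lambda]}$. A star body is a set $L=\{st:t\in\sn,\ 0\le s\le\rho_L(t)\}$ with $\rho_L\in C_+$, and the radial distance between $L$ and $L'$ is $\|\rho_L-\rho_{L'}\|_\infty$. We identify $L$ with $\rho_L$. A valuation is then a function $V:C_+\to\mathbb R$ with
$$
V(f\vee g)+V(f\wedge g)=V(f)+V(g).
$$
By Fubini's theorem, every integral valuation is a Borel valuation.

Measures on $\sn$ are non-negative and Borel, and an \emph{atom} is a point of positive mass. We write $\Omega=\mathbb R_+\times\sn$ and $\gamma_f(t)=(f(t),t)\in\Omega$. The letter $\pi$ denotes the projection of any product $Y\times\sn$ onto $\sn$.

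Besides the theorems of Lusin and Tietze, we will use the following facts.

\begin{enumerate}
\item[(F1)] (Jankov, von Neumann; \cite[18.1 and 21.10]{Kechris}.) Let $Y$ be Polish, $N\subset Y\times\sn$ Borel and $\mu$ finite. Then $\pi(N)$ is $\mu$-measurable, and there is a $\mu$-measurable map $y:\pi(N)\to Y$ with $(y(t),t)\in N$. By Lusin's theorem, $y$ is continuous on compact subsets of $\pi(N)$ of measure arbitrarily close to $\mu(\pi(N))$.
\item[(F2)] (\cite[\S13]{Kechris}.) Countably many real Borel functions on a Polish space become continuous in some finer Polish topology with the same Borel sets.
\item[(F3)] (\cite[\S24]{Kechris}.) A real function on a metric space is of Baire class one if and only if preimages of open sets are $F_\sigma$. This class contains the semicontinuous functions and is closed under uniform limits. If the space is complete, the restriction of such a function to any non-empty closed set has a point of continuity.
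\item[(F4)] (Michael \cite{Michael}.) Let $C$ be a zero-dimensional compact metric space, and let $Z_t$, $t\in C$, be non-empty closed subsets of a complete metric space. Suppose that $\{t:Z_t\cap W\ne\emptyset\}$ is open whenever $W$ is open. Then every continuous selection $z(t)\in Z_t$ defined on a closed subset of $C$ extends to a continuous selection on $C$.
\end{enumerate}

\begin{lema}\label{l:null}
Let $\mu$ be finite and $N\subset\Omega$ Borel. If $\mu(\gamma_f^{-1}(N))=0$ for every $f\in C_+$, then $\mu(\pi(N))=0$.
\end{lema}

\begin{proof}
Otherwise (F1) gives a continuous function, on a compact set of positive measure, whose graph lies in $N$. It extends to some $f\in C_+$, a contradiction.
\end{proof}

\section{Control measures for Borel valuations}\label{s:control}

In this section $V:C_+\to\mathbb R$ is a Borel valuation. For $f\in C_+$ and $h$ continuous with $f+h\geq0$, put
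$$
\Delta(f,h)=V(f+h)-V(f).
$$
If $f'\in C_+$ equals $f$ on $\{h\ne0\}$, then the pairs $(f+h,f')$ and $(f,f'+h)$ have the same maximum and the same minimum. Hence
\begin{equation}\label{eq:local}
\Delta(f,h)=\Delta(f',h)\quad\text{if }f=f'\text{ on }\{h\neq0\}.
\end{equation}
In particular, taking $f'=f+h_1$ and $h=h_2$,
\begin{equation}\label{eq:additive}
\Delta(f,h_1+h_2)=\Delta(f,h_1)+\Delta(f,h_2)\quad\text{if }h_1h_2=0.
\end{equation}
Measurability turns this into countable additivity.

\begin{lema}\label{l:series}
Let $f\in C_+$, and let $(h_k)$ be continuous functions with $f+h_k\ge0$, $h_jh_k=0$ for $j\neq k$, and $\|h_k\|_\infty\to0$. Then $\sum_k\Delta(f,h_k)$ converges to $\Delta(f,\sum_kh_k)$.
\end{lema}

\begin{proof}
The map $A\mapsto f+\sum_{k\in A}h_k$ is continuous from $2^{\mathbb N}$ to $C_+$. So $\nu(A)=\Delta(f,\sum_{k\in A}h_k)$ is Borel, and it is finitely additive by \eqref{eq:additive}. Now apply Christensen's theorem (Lemma \ref{l:christensen} in the Appendix).
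\end{proof}

For a compact interval $I\subset\mathbb R_+$ and an open set $U\subset\sn$, define
$$
p_I(U)=\sup\{V(g)-V(f):\ f,g\in C_I,\ \supp(g-f)\subset U\}\in[0,\infty].
$$
By symmetry, this is also the supremum of $|V(g)-V(f)|$.

\begin{lema}\label{l:measure}
$p_I$ extends to a Borel measure on $\sn$, possibly infinite, and
\begin{equation}\label{eq:p}
|V(g)-V(f)|\leq p_I(\{f\ne g\})\qquad(f,g\in C_I).
\end{equation}
\end{lema}

\begin{proof}
Clearly $p_I$ is increasing, $p_I(\emptyset)=0$, and $p_I(U)$ is the supremum of $p_I(U')$ over the open sets with $\overline{U'}\subset U$. By the De Giorgi-Letta criterion \cite[Theorem 1.53]{AFP}, such a function extends to a Borel measure if it is subadditive, and superadditive on disjoint sets.

Let $f,f+h\in C_I$ with $\supp h\subset U_1\cup U_2$. Choose a continuous $\varphi:\sn\to[0,1]$, supported in $U_1$ and equal to $1$ near $\supp h\setminus U_2$. Then $f+\varphi h\in C_I$ and
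$$
\Delta(f,h)=\Delta(f,\varphi h)+\Delta(f+\varphi h,(1-\varphi)h)\le p_I(U_1)+p_I(U_2).
$$
Next, let $U_1,U_2$ be disjoint and $f_i,f_i+h_i\in C_I$ with $\supp h_i\subset U_i$. Take $f\in C_I$ equal to $f_i$ on $\supp h_i$ for $i=1,2$. By \eqref{eq:local} and \eqref{eq:additive},
$$
\Delta(f_1,h_1)+\Delta(f_2,h_2)=\Delta(f,h_1+h_2)\le p_I(U_1\cup U_2).
$$
This proves the first assertion.

The point of \eqref{eq:p} is that the set $\{f\neq g\}$ appears without closure. Suppose first that $h=g-f\geq0$ and $M=\|h\|_\infty>0$. For $k\geq1$, take a continuous $\psi_k:\mathbb R_+\to[0,1]$ which is $1$ on $[2^{-k}M,2^{1-k}M]$ and vanishes outside $(\frac34 2^{-k}M,3\cdot2^{-k}M)$. Put $h_k=h\,\psi_k(h)$. Then $\|h_k\|_\infty\to0$, $\sup_kh_k=h$, and $h_jh_k=0$ for $|j-k|\ge2$.

Let $u_m$ and $v_m$ be the sums of the $h_k$, $k\le m$, with $k$ odd and even respectively, and let $u,v$ be their limits. We have $u\vee v=h$ and $u_m\wedge v_m=\sum_{k<m}h_k\wedge h_{k+1}$, a sum of pairwise disjoint terms. Three applications of Lemma \ref{l:series} give
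\begin{align*}
\Delta(f,u_m\vee v_m)&=\Delta(f,u_m)+\Delta(f,v_m)-\Delta(f,u_m\wedge v_m)\\
&\longrightarrow\Delta(f,u)+\Delta(f,v)-\Delta(f,u\wedge v)=\Delta(f,h).
\end{align*}
Since $0\le u_m\vee v_m\le h$ and $\supp(u_m\vee v_m)\subset\{h>0\}$, we get \eqref{eq:p}. In general, apply this to the pairs $(f,f\vee g)$ and $(g,f\vee g)$, which differ on the disjoint sets $\{f<g\}$ and $\{g<f\}$.
\end{proof}

\begin{lema}\label{l:finite}
For every $\lambda>0$ there is a finite set $F\subset\sn$ such that $p_{[0,\lambda]}(\sn\setminus F)<\infty$.
\end{lema}

\begin{proof}
Fix $t_0\in\sn$ and let $U_r=S(t_0,r)\setminus\{t_0\}$. By compactness of the sphere, it is enough to find $r$ with $p_{[0,\lambda]}(U_r)<\infty$. Suppose there is none.

For $a<b<c$, the identity $V(f)=V(f\wedge b)+V(f\vee b)-V(b)$ shows that $p_{[a,c]}\le p_{[a,b]}+p_{[b,c]}$ on open sets. Repeated bisection therefore gives nested intervals $I_k$, shrinking to a point $s_0$, with $p_{I_k}(U_r)=\infty$ for all $k$ and $r$. Choose inductively $r_k\downarrow0$ and $f_k,f_k+h_k\in C_{I_k}$ such that
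$$
\Delta(f_k,h_k)\geq1,\qquad\supp h_k\subset U_{r_k}\setminus U_{r_{k+1}}.
$$
The function equal to $f_k$ on $\supp h_k$ and to $s_0$ at $t_0$ is continuous on the compact set $\{t_0\}\cup\bigcup_k\supp h_k$. Extend it to $f\in C_+$. By \eqref{eq:local}, $\Delta(f,h_k)\ge1$ for all $k$. As $\|h_k\|_\infty\to0$, this contradicts Lemma \ref{l:series}.
\end{proof}

We say that a finite measure $\mu$ \emph{controls} $V$ if, for every $\lambda>0$, there are a finite set $F_\lambda$ of atoms of $\mu$ and a non-negative $G_\lambda\in L_1(\mu)$ such that
\begin{equation}\label{eq:control}
|V(f)-V(g)|\le\int_{\{f\ne g\}}G_\lambda\,d\mu
\end{equation}
whenever $f,g\in C_\lambda$ coincide on $F_\lambda$. By the Radon-Nikodym theorem, any finite $\mu'$ with $\mu\ll\mu'$ then controls $V$ as well.

\begin{prop}\label{p:factor}
Every Borel valuation $V$ is controlled by some finite measure. If $\mu$ controls $V$, there is a map $\Phi:B_+\to L_1(\mu)$ such that:
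\begin{enumerate}
\item[(a)] $\int_A\Phi(f)\,d\mu=\lim_jV(f_j)-V(0)$ whenever $A$ is Borel, $(f_j)\subset C_+$ is bounded and $\mu(\{f_j\neq f\chi_A\})\to0$. In particular,
$$
V(f)=V(0)+\int_{\sn}\Phi(f)\,d\mu\qquad(f\in C_+).
$$
\item[(b)] $\Phi(f)=\Phi(g)$ almost everywhere on $\{f=g\}$.
\item[(c)] If $f\le\lambda$, then $|\Phi(f)|\le G_\lambda$ almost everywhere outside $F_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k\in\mathbb N$ let $F_k$ be given by Lemma \ref{l:finite}, and take
$$
\mu=\sum_kc_k\Big(p_{[0,k]}|_{\sn\setminus F_k}+\sum_{t\in F_k}\delta_t\Big),
$$
with $c_k>0$ so small that $\mu$ is finite. By \eqref{eq:p}, $\mu$ controls $V$.

Now let $\mu$ be any control measure and $f\in B_+$, $f\le\lambda$. The theorems of Lusin and Tietze give $f_j\in C_\lambda$ with $\mu(\{f_j\ne f\})\to0$. Since $F_\lambda$ consists of finitely many atoms, eventually $f_j=f$ on $F_\lambda$. So $(V(f_j))$ is Cauchy by \eqref{eq:control}. Interlacing two such sequences shows that the limit depends only on $f$, and we denote it by $V(f)$. This extends $V$ to $B_+$, and both the valuation identity and \eqref{eq:control} pass to the limit.

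The set function $\nu_f(A)=V(f\chi_A)-V(0)$ is finitely additive, and $|\nu_f(A)|\le\int_AG_\lambda\,d\mu$ if $A\cap F_\lambda=\emptyset$. Hence it is a signed measure, absolutely continuous with respect to $\mu$. Let $\Phi(f)$ be its density. Then (a) and (c) are immediate, and (b) holds because $\nu_f(A)=\nu_g(A)$ for $A\subset\{f=g\}$.
\end{proof}

As a first application, we show that the domination of a kernel is automatic, apart from finitely many directions.

\begin{lema}\label{l:domination}
Let $(K,\mu)$ represent an integral valuation. After setting $K(\cdot,t)=0$ for $t$ in a Borel null set, for every $\lambda>0$ there are a finite set $F_\lambda$ of atoms and $G_\lambda\in L_1(\mu)$ such that
\begin{equation}\label{eq:domination}
|K(s,t)|\le G_\lambda(t)\qquad(s\le\lambda,\ t\notin F_\lambda).
\end{equation}
\end{lema}

\begin{proof}
Fix $\lambda\in\mathbb N$. Lemmas \ref{l:measure} and \ref{l:finite} apply to the Borel valuation $W(f)=\int|K\circ\gamma_f|\,d\mu$. They give a finite set $F$ and $M<\infty$ such that $W(f)\le M$ for all $f\in C_\lambda$ vanishing on $F$. The function $G(t)=\sup_{s\le\lambda}|K(s,t)|$ is $\mu$-measurable by (F1).

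Let $\psi\geq0$ be a simple Borel function, vanishing on $F$, with $\psi<G$ on $\{\psi>0\}$. By (F1) there are compact sets $C\subset\{\psi>0\}$, of measure as close to $\mu(\{\psi>0\})$ as we wish, and continuous $f:C\to[0,\lambda]$ with $|K\circ\gamma_f|>\psi$ on $C$. Extending $f$ to a member of $C_\lambda$ which vanishes on $F$, we obtain $\int_C\psi\,d\mu\le M$. It follows that $\int_{\sn\setminus F}G\,d\mu\le M$.

It remains to discard, for all $\lambda\in\mathbb N$, the points of $F$ which are not atoms and a Borel null set outside which $G\chi_{\sn\setminus F}$ is finite and Borel.
\end{proof}

From now on all kernels are assumed to satisfy \eqref{eq:domination}. In particular, formula \eqref{eq:integral} also makes sense for star sets with bounded Borel radial function.

\begin{remark}\label{r:examples}
The sets $F_\lambda$ cannot be omitted. If $\theta(0)=0$ and $\theta(s)=-1/s$ for $s>0$, then $f\mapsto\theta(f(t_0))$ is an upper semicontinuous valuation which is unbounded on $C_1$.

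Nor can measurability be omitted. Take $t_k\to t_0$ with $t_k\neq t_0$, and a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $V(f)=1$ if $\{k:f(t_k)>0\}\in\mathcal U$, and $V(f)=0$ otherwise. This is a valuation with $V(0)=0$. Its value is $1$ on any function which is positive exactly on $S(t_0,r)\setminus\{t_0\}$, however small $r$ is. So no finite measure controls $V$. In particular $V$ is not Borel, and it has no representation as in Theorem \ref{t:borel}.
\end{remark}

\section{Integral representation}\label{s:integral}

In order to prove Theorems \ref{t:baire} and \ref{t:closure} at the same time, we allow the topology of $\Omega$ to be refined. A metric $d\le1$ on $\Omega$ is \emph{admissible} if it is complete and separable, its topology is finer than the usual one and has the same Borel sets, and
$$
d((s,t),(s',t'))\geq\min\{1,|s-s'|\}.
$$
Every topology provided by (F2) has an admissible metric: add $|s-s'|$ to a complete compatible metric and truncate at $1$. For such a $d$ and a finite measure $m$ on $\sn$, put
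$$
D_{d,m}(f,g)=\|f-g\|_\infty+\int_{\sn}d(\gamma_f(t),\gamma_g(t))\,dm(t)\qquad(f,g\in C_+).
$$
This is a complete metric. Indeed, a Cauchy sequence $(f_j)$ converges uniformly to some $f$. Along a subsequence, $(\gamma_{f_j}(t))$ is $d$-Cauchy for almost every $t$, and its limit must be $\gamma_f(t)$. Dominated convergence then gives $D_{d,m}(f_j,f)\to0$.

\begin{prop}\label{p:kernel}
Let $d$ be admissible and $m$ finite. Let $V$ be a Borel valuation which is of Baire class one on $(C_+,D_{d,m})$. Then $V$ is represented by a pair $(K,\mu)$ such that the restriction of $K$ to each fibre $\mathbb R_+\times\{t\}$ is of Baire class one for $d$.
\end{prop}

Choose a probability $\mu$ which controls $V$ and is larger than a positive multiple of $m$. Then $V$ is also of Baire class one for $D=D_{d,\mu}$. Let $\Phi$ be as in Proposition \ref{p:factor}, and let $(W_i)_{i\in\mathbb N}$ be a base for the topology of $d$. For $Z\subset\Omega$, write $Z_t=Z\cap\pi^{-1}(t)$. The main step is to find a piece of $Z$ on which $\Phi$ is almost constant.

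\begin{lema}\label{l:step}
Let $\varepsilon>0$. Let $Z\subset\Omega$ be a Borel set with $d$-closed fibres $Z_t$ and $\mu(\pi(Z))>0$. There are $i\in\mathbb N$, $c\in\mathbb R$ and a Borel set $A\subset\pi(Z\cap W_i)$ with $\mu(A)>0$ such that, for every $f\in C_+$,
$$
|\Phi(f)-c|\le\varepsilon\quad\text{almost everywhere on }\{t\in A:\gamma_f(t)\in Z\cap W_i\}.
$$
\end{lema}

\begin{proof}
By (F1) there are $\mu$-measurable maps $z_i:\pi(Z)\to\Omega$ with $z_i(t)\in Z_t$, and with $z_i(t)\in W_i$ whenever $Z_t$ meets $W_i$. The sphere has a countable base of caps with $\mu$-null boundaries, and removing these boundaries leaves a zero-dimensional set of full measure. So Lusin's theorem gives a zero-dimensional compact set $C\subset\pi(Z)$, with $\mu(C)>0$, on which every $z_i$ is $d$-continuous. Since $\{z_i(t):i\in\mathbb N\}$ is $d$-dense in $Z_t$, the family $(Z_t)_{t\in C}$ satisfies the hypothesis of (F4) in $(\Omega,d)$.

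Consider
$$
\mathcal F=\{f\in C_+:\gamma_f(t)\in Z\text{ for almost every }t\in C\}.
$$
This set is not empty, because the first coordinate of $z_1|_C$ extends to a member of $C_+$. It is $D$-closed, because the fibres of $Z$ are $d$-closed. Put $\eta=\varepsilon\mu(C)/8$. By (F3) there are $f_0\in\mathcal F$ and $0<\delta<1$ such that
\begin{equation}\label{eq:point}
|V(g)-V(f_0)|\le\eta\quad\text{if }g\in\mathcal F\text{ and }D(g,f_0)\le3\delta.
\end{equation}
For $f\in B_+$, let
$$
E_f=\{t\in C:\gamma_f(t)\in Z,\ d(\gamma_f(t),\gamma_{f_0}(t))<\delta\}.
$$

\textbf{Claim:} For every $f\in B_+$ and every Borel set $B\subset E_f$,
$$
\Big|\int_B(\Phi(f)-\Phi(f_0))\,d\mu\Big|\le\eta.
$$

By Lusin's theorem we may assume that $B$ is compact and $\gamma_f|_B$ is $d$-continuous. By (F4) there is a continuous $u:C\to\mathbb R_+$ with $u=f$ on $B$ and $(u(t),t)\in Z$ for all $t\in C$. Note that $|u-f_0|<\delta$ on $B$.

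Let $U\supset B$ be open with $\mu(U\setminus B)\le\delta$. As $C$ is zero-dimensional, there is a set $O$, clopen in $C$, such that $B\subset O\subset U$ and $|u-f_0|<\delta$ on $O$. The compact sets $O$ and $(C\setminus O)\cup(\sn\setminus U)$ are disjoint. By Tietze's theorem and truncation, there is $g\in C_+$ which equals $u$ on the first, equals $f_0$ on the second, and satisfies $\|g-f_0\|_\infty\le\delta$. Then $g\in\mathcal F$ and
$$
D(g,f_0)\le\delta+\delta\mu(B)+\mu(U\setminus B)\le3\delta.
$$
By \eqref{eq:point} and Proposition \ref{p:factor},
$$
\Big|\int_B(\Phi(f)-\Phi(f_0))\,d\mu+\int_{U\setminus B}(\Phi(g)-\Phi(f_0))\,d\mu\Big|\le\eta.
$$
Put $\lambda=\|f_0\|_\infty+1$ and let $U$ decrease to $B$. Eventually $U\setminus B$ misses $F_\lambda$, and then the second integral is at most $2\int_{U\setminus B}G_\lambda\,d\mu$ in absolute value. This tends to $0$, which proves the claim.

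By the claim, the functions $\psi_f=|\Phi(f)-\Phi(f_0)|\chi_{E_f}$, $f\in B_+$, have integral at most $2\eta$. They form an upward directed family. Indeed, if $g$ equals $f$ on $\{\psi_f\geq\psi_{f'}\}$ and $f'$ elsewhere, then $\psi_g=\psi_f\vee\psi_{f'}$ by Proposition \ref{p:factor}(b). Hence the family has a supremum $\psi$ in $L_1(\mu)$, and $\int\psi\,d\mu\le2\eta$. Thus $\mu(\{\psi>\varepsilon/2\})\le\mu(C)/2$, and
$$
C'=\{t\in C:\psi(t)\le\varepsilon/2,\ \gamma_{f_0}(t)\in Z\}
$$
has positive measure. This set is covered by the countably many sets
$$
A=\{t\in C':\gamma_{f_0}(t)\in W_i,\ |\Phi(f_0)(t)-c|\le\varepsilon/2\},
$$
where $c\in\mathbb Q$ and $W_i$ has $d$-diameter less than $\delta$. Choose one of positive measure. If $t\in A$ and $\gamma_f(t)\in Z\cap W_i$, then $t\in E_f$. So, for almost every such $t$, we have $|\Phi(f)(t)-c|\le\psi(t)+\varepsilon/2\le\varepsilon$.
\end{proof}

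\begin{proof}[Proof of Proposition \ref{p:kernel}]
Fix $\varepsilon>0$. We define decreasing Borel sets $Z^\xi$ with $d$-closed fibres, indexed by countable ordinals. Start with $Z^0=\Omega$, and take intersections at limit ordinals. If $\mu(\pi(Z^\xi))>0$, let $i_\xi,c_\xi,A_\xi$ be given by Lemma \ref{l:step} for $Z^\xi$, and put
$$
Z^{\xi+1}=Z^\xi\setminus(W_{i_\xi}\cap\pi^{-1}(A_\xi)).
$$
The number $\sum_i2^{-i}\mu(\pi(Z^\xi\cap W_i))$ decreases strictly at each such step. Indeed, no term increases, and the set in the term $i_\xi$ loses $A_\xi$. So the process stops at a countable ordinal $\xi_0$, with $\mu(\pi(Z^{\xi_0}))=0$.

Define $K_\varepsilon=c_\xi$ on $Z^\xi\setminus Z^{\xi+1}$ for $\xi<\xi_0$, and $K_\varepsilon=0$ on $Z^{\xi_0}$. This is a Borel function, and for every $f\in C_+$,
$$
|K_\varepsilon\circ\gamma_f-\Phi(f)|\le\varepsilon\quad\text{almost everywhere.}
$$
Each fibre is partitioned into countably many differences of $d$-closed sets on which $K_\varepsilon$ is constant. By (F3), $K_\varepsilon$ is of Baire class one for $d$ on each fibre.

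By Lemma \ref{l:null} there is a Borel null set $N\subset\sn$ such that
$$
|K_{1/i}(s,t)-K_{1/j}(s,t)|\le1/i+1/j\qquad(i,j\in\mathbb N,\ s\geq0,\ t\notin N).
$$
Let $K_0$ be the uniform limit of $(K_{1/j})$ over $\sn\setminus N$, and put $K_0=0$ over $N$. Then $K_0$ is Borel, it is of Baire class one for $d$ on each fibre, and $K_0\circ\gamma_f=\Phi(f)$ almost everywhere for each $f\in C_+$. The kernel $K=K_0+V(0)$ is as required.
\end{proof}

Semicontinuity can be read off from any kernel.

\begin{lema}\label{l:usc}
Let $(K,\mu)$ represent $V$. Then $V$ is upper semicontinuous if and only if $K(\cdot,t)$ is upper semicontinuous for almost every $t$.
\end{lema}

\begin{proof}
Sufficiency follows from \eqref{eq:domination} and Fatou's lemma, the atoms in $F_\lambda$ contributing finitely many upper semicontinuous terms.

Conversely, for $k\in\mathbb N$ let $N_k$ be the Borel set of all $((s_j)_{j\geq0},t)$ such that all $s_j$ lie in $[0,k]$ and
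$$
|s_j-s_0|\le1/j,\qquad K(s_j,t)\geq K(s_0,t)+1/k\qquad(j\ge1).
$$
The function $K(\cdot,t)$ fails to be upper semicontinuous exactly when $t\in\bigcup_k\pi(N_k)$. Suppose $\mu(\pi(N_k))>0$. By (F1) there are a compact set $C$ with $\mu(C)>0$ and continuous functions $u_j$ on $C$ with $((u_j(t))_j,t)\in N_k$.

Let $U_j$ be the open $1/j$-neighbourhood of $C$. Extend $u_0$ to $f\in C_k$. For $j\ge1$, extend $u_j$ to $f_j\in C_k$ so that $\|f_j-f\|_\infty\le1/j$ and $f_j=f$ outside $U_j$. For large $j$,
$$
V(f_j)-V(f)\geq\frac{\mu(C)}k-2\int_{U_j\setminus C}G_k\,d\mu.
$$
The last integral tends to $0$, so $V$ is not upper semicontinuous at $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:baire}]
$(1)\Rightarrow(2)$: Apply Proposition \ref{p:kernel} with $m=0$ and with $d$ the Euclidean distance of $\Omega\subset\mathbb R^{n+1}$, truncated at $1$.

\smallskip

$(2)\Rightarrow(3)$: After a change on a null set, every $K(\cdot,t)$ is of Baire class one. By Lemma \ref{l:sections} in the Appendix, $K$ is the pointwise limit of Borel functions $K_j$ which are continuous in $s$.

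In \eqref{eq:domination} we may assume that $F_k$ and $G_k$ increase with $k\in\mathbb N$, and we put $G_k=\infty$ on $F_k$. Let $b_j(\cdot,t)$ be the function which is affine between consecutive integers and satisfies $b_j(k,t)=\min\{j,G_{k+1}(t)\}$ for $k=0,1,\dots$ Thus
$$
\min\{j,|K(s,t)|\}\le b_j(s,t)\le\min\{j,G_{k+2}(t)\}\qquad(k\le s\le k+1).
$$
The kernels $K_j'=(K_j\wedge b_j)\vee(-b_j)$ are bounded and continuous in $s$, so with $\mu$ they represent continuous valuations $V_j$. Moreover, $K_j'\to K$ pointwise. For $f\in C_k$ we have $|K_j'\circ\gamma_f|\le G_{k+2}$ outside the finite set $F_{k+2}$. Hence $V_j(f)\to V(f)$.

\smallskip

$(3)\Rightarrow(1)$ is clear. Finally, a semicontinuous valuation is of Baire class one, hence integral. So the last assertion follows from Lemma \ref{l:usc}, applied to $V$ and to $-V$.
\end{proof}

\begin{remark}\label{r:continuous}
If $V$ is continuous, then $K(\cdot,t)$ is continuous at every atom $t$, so we can take $F_\lambda=\emptyset$. This recovers \cite[Theorem 1.1]{TV}. Uniform continuity on bounded sets follows by applying dominated convergence to the moduli of continuity of the functions $K(\cdot,t)|_{[0,\lambda]}$.
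\end{remark}

\begin{proof}[Proof of Theorem \ref{t:closure}]
Continuous valuations are integral by Theorem \ref{t:baire}. Let $(K_j,\mu_j)$ represent $V_j$, and suppose that $V_j\to V$ pointwise. Then $V$ is a Borel valuation. By (F2) there is an admissible $d$ for which every $K_j$ is continuous. Let $m$ be a finite measure with $\mu_j\ll m$ for all $j$.

If $D_{d,m}(f_i,f)\to0$, then $(f_i)$ is uniformly bounded, and each subsequence has a further subsequence along which $d(\gamma_{f_i},\gamma_f)\to0$ $m$-almost everywhere. By \eqref{eq:domination} and dominated convergence, $V_j(f_i)\to V_j(f)$ for each $j$. So every $V_j$ is $D_{d,m}$-continuous, and $V$ is integral by Proposition \ref{p:kernel}.

Conversely, let $\mathcal V$ be the smallest class described in the statement, and fix a finite measure $\mu$. Consider the bounded Borel kernels $K$ for which $(K,\mu)$ represents a member of $\mathcal V$. They include the bounded continuous kernels and are closed under uniformly bounded pointwise limits. Hence they include all bounded Borel kernels. Any integral valuation is the pointwise limit of the valuations obtained by truncating its kernel, so it lies in $\mathcal V$.
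\end{proof}

\section{Borel valuations and approximate germs}

We use the Besicovitch differentiation theorem \cite[Section 2.4]{AFP}: if $\mu$ is a finite measure on $\sn$ and $G\in L_1(\mu)$, then for almost every $t$ the $\mu$-average of $|G-G(t)|$ over $S(t,r)$ tends to $0$ as $r\to0$. Such a $t$ is called a Lebesgue point of $G$.

\begin{proof}[Proof of Theorem \ref{t:borel}]
Suppose that $V$ is given by $H$ and $\mu$. It is Borel by Fubini's theorem. Let $f,g\in C_+$. At almost every point of $\{f\geq g\}$ the set $\{f<g\}$ has density zero. At such a point $f\vee g$ agrees approximately with $f$, and $f\wedge g$ with $g$. The same holds with $f$ and $g$ interchanged. Therefore
$$
H(f\vee g,t)+H(f\wedge g,t)=H(f,t)+H(g,t)
$$
almost everywhere, and $V$ is a valuation.

Conversely, let $V$ be a Borel valuation, $\mu$ a probability which controls it, and $\Phi$ as in Proposition \ref{p:factor}. For $t\in\supp\mu$ put
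$$
a_j(f,t)=\frac1{\mu(S(t,1/j))}\int_{S(t,1/j)}\Phi(f)\,d\mu.
$$
Let $\varphi_{t,i}(u)=\min\{1,i(1/j-|u-t|)^+\}$. By Proposition \ref{p:factor}(a), the integral above equals $\lim_iV(f\varphi_{t,i})-V(0)$. Since $(f,t)\mapsto f\varphi_{t,i}$ is continuous, $a_j$ is jointly Borel.

Let $E\subset\supp\mu$ be a Borel set of full measure consisting of Lebesgue points of all the functions $G_k$, $k\in\mathbb N$. Define
$$
H(f,t)=V(0)+\limsup_ja_j(f,t)\quad(t\in E),\qquad H(f,t)=0\quad(t\notin E).
$$
Let $f\le k$ and $t\in E$. If $t\notin F_k$, then the upper limit is at most $G_k(t)$ in absolute value. If $t$ is an atom, it equals $\Phi(f)(t)$. So $H$ is real valued and Borel. Also, $H(f,\cdot)=V(0)+\Phi(f)$ almost everywhere, which gives (b) and the formula for $V$.

To check (a), let $f,g\in C_k$ agree approximately at $t\in E$, and write $S_j=S(t,1/j)$. If $t$ is an atom, then $f(t)=g(t)$. Hence, in every case, $S_j\cap\{f\neq g\}$ misses $F_k$ for large $j$. By Proposition \ref{p:factor}(b) and (c),
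$$
|a_j(f,t)-a_j(g,t)|\le\frac2{\mu(S_j)}\int_{S_j}|G_k-G_k(t)|\,d\mu+2G_k(t)\frac{\mu(S_j\cap\{f\ne g\})}{\mu(S_j)}.
$$
Both terms tend to $0$, so $H(f,t)=H(g,t)$.
\end{proof}

\section{Invariant and measure-valued valuations}

\begin{proof}[Proof of Corollary \ref{c:invariant}]
By Theorem \ref{t:baire}, $V$ is integral in all cases. Let $(K,\mu)$ represent it. The ``if'' parts are clear.

(1). Suppose that $V$ is rotation invariant. Then so is $p_{[0,\lambda]}$ on open sets. Finitely many rotations of the set $\sn\setminus F$ of Lemma \ref{l:finite} cover the sphere. Hence $p_{[0,\lambda]}(\sn)<\infty$, and $V$ is bounded on $C_\lambda$. The values of $f\in C_\lambda$ on the finite set $F_\lambda$ of \eqref{eq:domination} can be prescribed freely, so $K$ is bounded on $[0,\lambda]\times F_\lambda$. Thus we may take $F_\lambda=\emptyset$. Averaging over $SO(n)$ and using Fubini's theorem, we get
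$$
V(f)=\int_{SO(n)}\int_{\sn}K(f(Rt),t)\,d\mu(t)\,dR=\int_{\sn}\theta(f(u))\,d\sigma(u),
$$
where $\theta(s)=\int K(s,t)\,d\mu(t)$ is Borel and locally bounded. Since $\theta(s)$ is the value of $V$ at the constant function $s$, $\theta$ inherits each of the listed regularity properties from $V$. The converse is contained in Theorem \ref{t:baire}.

(2). Subtracting a constant, we may assume that $V$ is as in (1) with $\theta(0)=0$. For $T\in SL(n)$, the map $t\mapsto Tt/|Tt|$ has Jacobian $|Tt|^{-n}$, and $\rho_{TL}(Tt/|Tt|)=\rho_L(t)|Tt|$. So invariance means that
$$
\int_{\sn}\theta(f(t)|Tt|)\,|Tt|^{-n}\,d\sigma(t)=\int_{\sn}\theta(f(t))\,d\sigma(t)\qquad(f\in C_+).
$$
By Lusin's theorem this extends to $f=s\chi_A$ with $A$ Borel. Hence, for each $s>0$, we have $\theta(s|Tt|)=|Tt|^n\theta(s)$ for $\sigma$-almost every $t$.

Take $T=\operatorname{diag}(a,1/a,1,\dots,1)$ with $a>1$. The smooth function $t\mapsto|Tt|$ has range $[1/a,a]$ and finitely many critical values. So the preimage of any Borel subset of $[1/a,a]$ of positive length has positive measure. Letting $a\to\infty$, we find that for each $s>0$,
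$$
\theta(x)/x^n=\theta(s)/s^n\quad\text{for almost every }x>0.
$$
Therefore $\theta(s)=cs^n$ for a constant $c$, and $V$ is a multiple of volume.
\end{proof}

We can now show that Theorem \ref{t:baire} is sharp.

\begin{prop}\label{p:example}
The formula
$$
V(L)=\sum_{s\geq0}\sigma(\{\rho_L=s\})
$$
defines a rotation invariant valuation $V:\mathcal S_0^n\to[0,1]$ of Baire class two which is not integral.
\end{prop}

\begin{proof}
For each $s$ we have $\chi_{\{f\vee g=s\}}+\chi_{\{f\wedge g=s\}}=\chi_{\{f=s\}}+\chi_{\{g=s\}}$. So $V$ is a valuation, and it is clearly rotation invariant. It is the increasing limit of the functions
$$
V_k(f)=\sup_{s^1,\dots,s^k\geq0}\sigma\big(\{t:f(t)\in\{s^1,\dots,s^k\}\}\big).
$$
Suppose that $f_j\to f$ uniformly and $s_j^i\to s^i$ for $i\le k$. If $f_j(t)\in\{s^1_j,\dots,s^k_j\}$ for infinitely many $j$, then $f(t)\in\{s^1,\dots,s^k\}$. By compactness and Fatou's lemma, each $V_k$ is therefore upper semicontinuous. Hence $V$ is of Baire class two.

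Now $V=1$ on the constant functions. If $V$ were integral, Corollary \ref{c:invariant} would give $V\equiv1$. But $V(f)=0$ for $f(t)=1+t_1$.
\end{proof}

Finally, we extend the representation of \cite[Theorem 1.1]{ILTV} beyond the weak$^*$ continuous case. Let $M_+$ be the cone of finite measures on $\sn$, with the weak$^*$ topology.

\begin{corolario}\label{c:measure}
Let $Z:\mathcal S_0^n\to M_+$ be a valuation with $Z(\{0\})=0$. Suppose that, for every $g\in C(\sn)$, the valuation $V_g=\langle Z(\cdot),g\rangle$ is of Baire class one or, more generally, integral. Then there are $\mu\in M_+$ and a Borel map $U:\Omega\to M_+$ such that
$$
\langle Z(L),g\rangle=\int_{\sn}\langle U(\rho_L(t),t),g\rangle\,d\mu(t)\qquad(L\in\mathcal S_0^n,\ g\in C(\sn)).
$$
\end{corolario}

\begin{proof}
Suppose first that $(K,\mu)$ represents a valuation $W\geq0$ and $K(0,\cdot)=0$. Let $f\in C_+$ and let $A$ be Borel. Take $\varphi_j\in C_1$ with $\mu(\{\varphi_j\neq\chi_A\})\to0$. By \eqref{eq:domination},
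$$
\int_AK\circ\gamma_f\,d\mu=\lim_jW(f\varphi_j)\geq0.
$$
By Lemma \ref{l:null}, $K(\cdot,t)\geq0$ for almost every $t$.

Let $Q$ be a countable dense $\mathbb Q$-linear subspace of $C(\sn)$ containing the function $1$. By the Radon-Nikodym theorem, the valuations $V_g$, $g\in Q$, have representations $(K_g,\mu)$ with a common $\mu$. As $V_g(0)=0$, we may subtract $K_g(0,\cdot)$ and assume that it vanishes. Apply the first paragraph to the kernels $K_g$ with $g\ge0$, and to $\pm(K_{ag+bg'}-aK_g-bK_{g'})$ with $a,b\in\mathbb Q$. We obtain a Borel null set $N$ such that $g\mapsto K_g(s,t)$ is positive and $\mathbb Q$-linear on $Q$ for all $s\geq0$ and $t\notin N$.

In particular $|K_g(s,t)|\le\|g\|_\infty K_1(s,t)$, so this functional is given by a measure $U(s,t)\in M_+$. Put $U(s,t)=0$ for $t\in N$. The map $U$ is Borel, and the formula holds for $g\in Q$. It extends to all $g$ by dominated convergence.
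\end{proof}

\appendix

\section{}

The first lemma is a form of Christensen's theorem \cite{Chr}. We include a proof for completeness.

\begin{lema}\label{l:christensen}
If $\nu:2^{\mathbb N}\to\mathbb R$ is finitely additive and Borel, then $\sum_k\nu(\{k\})$ converges to $\nu(\mathbb N)$.
\end{lema}

\begin{proof}
Let $\varepsilon>0$. One of the Borel sets $\{|\nu-c|<\varepsilon\}$, $c\in\mathbb Q$, is not meagre, so it is comeagre in a basic clopen set. By additivity, there are a tail $T=\{N+1,N+2,\dots\}$ and $c'\in\mathbb R$ such that
$$
E=\{A\subset T:|\nu(A)-c'|<\varepsilon\}
$$
is comeagre in $2^T$. Given $B\subset T$, let
$$
P=\{(A_1,A_2,A_3,A_4)\in(2^T)^4:\chi_{A_1}+\chi_{A_2}-\chi_{A_3}-\chi_{A_4}=\chi_B\}.
$$
This compact space is a product, over $k\in T$, of subsets of $\{0,1\}^4$, each of which projects onto $\{0,1\}$ in all four coordinates. Hence the four projections $P\to2^T$ are continuous and open, and the preimages of $E$ are comeagre in $P$. For a point in their intersection,
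$$
|\nu(B)|=|\nu(A_1)+\nu(A_2)-\nu(A_3)-\nu(A_4)|<4\varepsilon.
$$
Taking $B=\{m+1,m+2,\dots\}$ with $m\geq N$ finishes the proof.
\end{proof}

The second lemma is a known consequence of two theorems on Borel subsets of $Y\times X$, where $X$ and $Y$ are Polish and sections are taken over points of $X$. By Saint-Raymond's theorem \cite{SR}, a Borel set with $\sigma$-compact sections is a countable union of Borel sets with compact sections. By the Kunugui-Novikov theorem \cite[28.7]{Kechris}, a Borel set with open sections is a countable union of rectangles $J\times A$, with $J$ open and $A$ Borel.

\begin{lema}\label{l:sections}
Let $K:\Omega\to\mathbb R$ be Borel, with $K(\cdot,t)$ of Baire class one for every $t$. Then $K$ is the pointwise limit of a sequence of Borel functions which are continuous in the first variable.
\end{lema}

\begin{proof}
For $a\in\mathbb Q$, the sets $\{K>a\}$ and $\{K<a\}$ have $\sigma$-compact sections. Write each of them as a countable union of Borel sets with compact sections, and write the complements of the latter as countable unions of rectangles $J\times A$. By (F2), all these sets $A$ are clopen in some finer Polish topology $\tau$ on $\sn$ with the same Borel sets. Then $\{K>a\}$ and $\{K<a\}$ are $F_\sigma$ in $\mathbb R_+\times(\sn,\tau)$. By (F3), $K$ is a pointwise limit of continuous functions on this space.
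\end{proof}

\end{document}
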